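\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform modulus of continuity for Salem flows]{A uniform modulus of
continuity for spectral measures of self-similar Salem flows}
\author{Claude}
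\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the self-similar suspension flow over a primitive substitution whose
Perron-Frobenius eigenvalue $\alpha$ is a Salem number. We prove that the spectral
measure of a cylindrical function of mean zero gives mass
$O((\log\log(1/r))^{-\gamma})$ to every interval of length $2r$, for each
$\gamma<1$. The best uniform bound previously known was of $\log^*$ type. If the
Rauzy sets of the substitution have positive length, as they do for pseudo-Anosov
maps with orientable foliations and Salem dilatation, we obtain a uniform
log-H\"older bound. At the points of $\Q(\alpha)$ we prove H\"older bounds with an
explicit exponent, whose dependence on the size of the point is optimal.
\end{abstract}
\maketitle

\section{Introduction}

A primitive substitution determines a self-similar tiling of the line, and the
spectrum of the translation flow on the associated tiling space reflects the
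arithmetic of the inflation factor $\alpha$. This flow is weakly mixing exactly when
$\alpha$ is not a Pisot number \cite{Sol97}. The spectral measures of functions of
mean zero are then continuous, and a modulus of continuity which is uniform in the
spectral parameter gives a rate of weak mixing \cite{Knill}.

Bufetov and Solomyak \cite{BS14} found a log-H\"older modulus of continuity when
$\alpha$ has another conjugate outside the closed unit disk, and asked about the
remaining case, in which $\alpha$ is a Salem number. Marshall-Maldonado \cite{MM}
gave the first answer. Let $\nu_a$ be the spectral measure of the indicator function
of the tiles of type $a$, and let $\sigma_0$ be the embedding of $\Q(\alpha)$ which
sends $\alpha$ to $\alpha^{-1}$. Theorem 1.1 of \cite{MM} says that
\begin{equation}\label{holder}
\nu_a([\omega-r,\omega+r])\le c\,r^{\gamma},\qquad 0<r<r_0(\omega),
\end{equation}
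with $\gamma=\gamma(A,B,C)>0$, if $\omega\in\Q(\alpha)$ has denominator at most $A$,
$B^{-1}\le\abs{\omega}\le B$ and $\abs{\sigma_0(\omega)}\le C$.

Bufetov, Marshall-Maldonado and Solomyak \cite{BMS} showed that no uniform H\"older
bound is possible for Salem substitutions, and left open the existence of a uniform
log-H\"older one. More recently, Marshall-Maldonado and Solomyak \cite{MS} studied
almost every choice of tile lengths. For the self-similar choice, the appendix of
their paper gives a uniform bound of $\log^*$ type, where $\log^*x$ is the number of
times the logarithm must be applied to $x$ to reach a value at most $1$. To our
knowledge this is the best bound available at an arbitrary spectral parameter.

Our first result replaces $\log^*$ by two logarithms. Throughout the paper, $\zeta$
is a primitive aperiodic substitution on $\A$ whose Perron-Frobenius eigenvalue
$\alpha$ is a Salem number of degree $d$, and $(\X,h_t,\mu)$ is its self-similar
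suspension flow. The substitution matrix may be reducible over $\Q$. Precise
definitions are given in Section \ref{background}.

\begin{theorem}\label{thm1}
For every $0<\gamma<1$ there exists $c=c(\zeta,\gamma)$ such that the spectral
measure of any cylindrical function $f$ of mean zero satisfies
\[
\nu_f([\omega-r,\omega+r])\le c\,\norm{f}_{\Lip}^2\,\bigl(\log\log(1/r)\bigr)^{-\gamma}
\]
for all $\omega\in\R$ and $0<r<1/3$.
\end{theorem}

The same bound follows for $\nu_a$ once its atom at the origin is removed. Under a
geometric condition we reach the log-H\"older modulus. The condition concerns the
\emph{Rauzy sets} of $\zeta$, which are compact subsets of $\R$ built from the
eigenvalue $\alpha^{-1}$.

\begin{theorem}\label{thm2}
Suppose that the Rauzy sets of $\zeta$ have positive Lebesgue measure. Then there
exist $\gamma,c>0$ such that, for any cylindrical function $f$ of mean zero,
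\[
\nu_f([\omega-r,\omega+r])\le c\,\norm{f}_{\Lip}^2\,\bigl(\log(1/r)\bigr)^{-\gamma}
\]
for all $\omega\in\R$ and $0<r<1/3$. If $\zeta$ comes from a self-similar interval
exchange transformation, then the hypothesis holds and every $0<\gamma<1$ is
admissible, with $c=c(\zeta,\gamma)$.
\end{theorem}

The translation flows which motivated \cite{MM} belong to the second case.

\begin{cor}\label{cor}
\textup{(i)} In the setting of Theorem \ref{thm1}, for $g\in L^2(\X,\mu)$ and $R>3$,
\[
\frac1R\int_0^R\abs{\langle f\circ h_t,g\rangle}^2\,dt\le
c'\,\norm{f}_{\Lip}^2\norm{g}_2^2\,(\log\log R)^{-\gamma}.
\]
In the setting of Theorem \ref{thm2}, $\log\log R$ may be replaced by $\log R$.

\textup{(ii)} Let $\Phi$ be a pseudo-Anosov map with orientable invariant foliations
and Salem dilatation. For the translation flow along its expanding foliation, the
bound of Theorem \ref{thm2} and the logarithmic rate in \textup{(i)} hold for all
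Lipschitz functions of mean zero on the flat surface and all $0<\gamma<1/2$.
\end{cor}

We also sharpen \eqref{holder} itself. For $\omega\in\Q(\alpha)$, let $H(\omega)$ be
the largest absolute value of $\omega$ under the non-real embeddings. Let
$\Gamma\subset\Q(\alpha)$ be the group generated by the lengths of the return words,
and let $\Gamma^*$ be its dual with respect to the trace form.

\begin{theorem}\label{thm3}
There exist $c_1,c_2,c_3>0$, depending only on $\zeta$, such that the following
holds for every $a\in\A$.
\begin{enumerate}
\item[(i)] Let $0\ne\omega\in\Q(\alpha)$, and let $L$ be the least positive integer
such that $L\omega$ is an algebraic integer. Then \eqref{holder} holds with $c=1$
and $\gamma=c_1\min\{1,H(\omega)^2\}$. If $\omega\notin\Gamma^*$, it also holds with
$\gamma=c_1\log\log(16L)/\log(16L)$. In particular, if $L\le A$, $\abs\omega\le B$
and $\abs{\sigma_0(\omega)}\le C$, where $A,B,C>1$, one may take
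\[
\gamma=c_2\min\Bigl\{(BC)^{-2/(d-2)},\ \frac{\log\log(16A)}{\log(16A)}\Bigr\}.
\]
\item[(ii)] The power of $B$ is optimal. For every large $B$ there exists
$\omega\in\Gamma^*$, with $1\le\abs\omega\le B$ and $\abs{\sigma_0(\omega)}\le1$, at
which \eqref{holder} fails for all $c$ and $r_0$ if $\gamma>c_3B^{-2/(d-2)}$.
\item[(iii)] For every real algebraic $\omega\neq0$ there exists $c(\omega)>0$ such
that, for small $r$,
\[
\nu_a([\omega-r,\omega+r])\le\exp\bigl(-c(\omega)(\log\log(1/r))^2\bigr).
\]
\end{enumerate}
\end{theorem}

The elements of $\Gamma^*$ have bounded denominators, and the trace condition of
\cite[Theorem 1.2]{MM} implies $\omega\notin\Gamma^*$. Thus part (i) contains both
main theorems of \cite{MM}. Part (ii) is a quantitative form, for flows, of the
non-uniformity discovered in \cite[Theorem 2.7]{BMS}.

The uniform bounds of \cite{BS14,BMS,MS} estimate a product of matrices one factor
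at a time. The new step here is to exploit cancellation between consecutive factors.
It comes from an invariant section of the spectral cocycle, which was found by
Rajabzadeh and Safaee \cite{RS} and used by them and by Solomyak \cite{Sol25} to
produce zero Lyapunov exponents. We do not obtain the log-H\"older bound for every
Salem substitution; that question remains open.

Section \ref{background} collects the notation and the standard estimates, and
Section \ref{outline} describes the idea of the proof. Theorems \ref{thm1} and
\ref{thm2} and their corollary are proved in Section \ref{mainproof}, and Theorem
\ref{thm3} in Section \ref{algebraic}. Section \ref{gap} discusses what is missing in
the general case. The Appendix contains the proof of the facts we use about Rauzy sets.

\section{Background}\label{background}

We write $e(x)=e^{2\pi ix}$, and $\norm{x}_{\R/\Z}$ for the distance from $x$ to
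$\Z$. Unless otherwise stated, the constants implicit in $O(\cdot)$, $\lesssim$ and
$\asymp$ depend only on $\zeta$ (with its tile lengths) and, when present, on the
exponent $\gamma$ of Theorems \ref{thm1} and \ref{thm2}.

\subsection{Substitutions and self-similar flows}
A general reference is \cite{Que}. The entry $M_\zeta(a,b)$ of the substitution
matrix counts the letters $a$ in $\zeta(b)$. A word is \emph{legal} if it occurs in
some $\zeta^n(b)$, and $\X_\zeta$ is the subshift defined by the legal words. Put
$K=\Q(\alpha)$. As in \cite{MM}, we fix a positive eigenvector $\vec p=(p_a)_{a\in\A}$
of $M_\zeta^{\mathsf T}$ whose entries are algebraic integers of $K$. The
\emph{self-similar flow} $(\X,h_t)$ is the suspension over the shift on $\X_\zeta$
with roof $x\mapsto p_{x_0}$. It has a unique invariant probability measure $\mu$.

A function on $\X$ is \emph{cylindrical} if $f(x,t)=\psi_{x_0}(t)$ for
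$0\le t<p_{x_0}$, where each $\psi_a$ is Lipschitz on $[0,p_a]$. We set
$\norm{f}_{\Lip}=\max_a(\sup\abs{\psi_a}+\Lip(\psi_a))$.

The \emph{length} of a word $w$ is $p(w)=\sum_ip_{w_i}$, so that
$p(\zeta(w))=\alpha p(w)$. A \emph{return word} is a word $v$ such that $va$ is
legal, where $a$ is the first letter of $v$. The lengths of the return words generate
a subgroup $\Gamma$ of $\sum_a\Z p_a$, and $\alpha\Gamma\subset\Gamma$. Hence
$\Gamma$ is free of rank $d$, and $\alpha\Gamma=\Gamma$ because $\alpha$ is a unit.

Choose return words $v_1,\dots,v_q$, with first letters $a_1,\dots,a_q$, whose
lengths $x_i=p(v_i)$ generate $\Gamma$. A power of $\alpha$ is again a Salem number
generating $K$, and none of our statements is affected if $\zeta$ is replaced by a
power. We may therefore assume that \emph{each $v_ia_i$ occurs in each $\zeta(b)$}.

Let $D^k_{ba}$ be the set of positions of the letter $a$ in $\zeta^k(b)$, that is,
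the set of lengths of the prefixes of $\zeta^k(b)$ which are followed by $a$. Then
\begin{equation}\label{positions}
D^{k+l}_{ba}=\bigsqcup_{b'\in\A}\bigl(\alpha^kD^l_{bb'}+D^k_{b'a}\bigr),
\end{equation}
and each element is represented once. The normalized \emph{spectral cocycle}
\cite{BS14,BS20} is
\[
\M_k(t)_{ba}=\alpha^{-k}\sum_{x\in D^k_{ba}}e(-tx),\qquad
\M_{k+l}(t)=\M_l(\alpha^kt)\M_k(t).
\]
We use the operator norm $\norm{X}=\max_bp_b^{-1}\sum_a\abs{X_{ba}}p_a$, which depends
only on the absolute values of the entries, and put $\rho_k(t)=\norm{\M_k(t)}$. Since
$\sum_a\#D^k_{ba}\,p_a=\alpha^kp_b$, we have $\rho_k\le1$. Consequently,
\begin{equation}\label{sub}
\rho_{k+l}(t)\le\rho_k(t)\rho_l(\alpha^kt),\qquad
\rho_N(t)\le\rho_k(\alpha^nt)\quad\text{if }n\ge0,\ n+k\le N.
\end{equation}

Let $Q=\M_1(0)=\alpha^{-1}M_\zeta^{\mathsf T}$. Then $Q\vec p=\vec p$. Let $\ell$ be
the positive row vector with $\ell Q=\ell$ and $\ell\vec p=1$; the entry $\ell_a$ is
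the number of tiles of type $a$ per unit length. By the Perron-Frobenius theorem there
is $\beta\in(\alpha^{-1},1)$ such that
\begin{equation}\label{PF}
Q^k=\vec p\,\ell+O(\beta^k).
\end{equation}

\subsection{Salem numbers}
Write $d=2m+2$, with $m\ge1$. The embeddings of $K$ are the identity, $\sigma_0$, and
$m$ conjugate pairs $\sigma_j,\overline{\sigma}_j$ with
$\sigma_j(\alpha)=e(\theta_j)$. The numbers $1,\theta_1,\dots,\theta_m$ are rationally
independent (see \cite[proof of Lemma 3.8]{Bug}). We have
$H(\xi)=\max_{1\le j\le m}\abs{\sigma_j(\xi)}$, so $H(\alpha\xi)=H(\xi)$. By
\eqref{positions},
\begin{equation}\label{sizes}
\abs{x}\lesssim\alpha^k,\qquad\abs{\sigma_0(x)}\lesssim1,\qquad H(x)\lesssim k
\qquad(x\in D^k_{ba},\ k\ge1).
\end{equation}
If $0\ne\xi\in K$ and $L\xi$ is an algebraic integer, then taking the norm gives
\begin{equation}\label{normineq}
\abs{\xi}\,\abs{\sigma_0(\xi)}\,H(\xi)^{2m}\ge L^{-d}.
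\end{equation}

The dual group $\Gamma^*=\{\eta\in K:\Tr(\eta\Gamma)\subset\Z\}$ satisfies
$\alpha\Gamma^*=\Gamma^*$, and there is a positive integer $L_0$ such that
$L_0\Gamma^*$ consists of algebraic integers. The map
$\eta\mapsto(\eta,\sigma_0(\eta),\dots,\sigma_m(\eta))$ sends $\Gamma^*$ onto a lattice
$\Lambda\subset\R^2\times\C^m$. The distance from $(t,0,\dots,0)$ to $\Lambda$ in the
maximum norm is
\[
\Delta(t)=\min_{\eta\in\Gamma^*}\max\{\abs{t-\eta},\abs{\sigma_0(\eta)},H(\eta)\}.
\]
The next lemma is the product estimate of \cite{BS14}, in the lattice form used in
\cite{BMS,MS}.

\begin{lemma}\label{product}
We have $\Delta(t)\asymp\max_i\norm{tx_i}_{\R/\Z}$, and there is $\lambda>0$ such that
\[
\rho_N(t)\le\exp\Bigl(-\lambda\sum_{n=0}^{N-1}\Delta(\alpha^nt)^2\Bigr).
\]
\end{lemma}
\begin{proof}
Extend the trace form to $\R^2\times\C^m$. Pairing with $x_1,\dots,x_q$ defines a
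homomorphism of tori $(\R^2\times\C^m)/\Lambda\to(\R/\Z)^q$. It is injective because
the $x_i$ generate $\Gamma$, and so it is bi-Lipschitz onto its image. It sends
$(t,0,\dots,0)$ to $(tx_i)_i$, which gives the first claim.

For all $b$ and $i$, the set $D^1_{ba_i}$ contains two points at distance $x_i$. Since
$2-\abs{1+e(y)}\gtrsim\norm{y}_{\R/\Z}^2$, we get
$1-\rho_1(t)\gtrsim\max_i\norm{tx_i}^2_{\R/\Z}$. Now use \eqref{sub}.
\end{proof}

\subsection{Spectral theory}
The \emph{spectral measure} of $f\in L^2(\X,\mu)$ is defined by
$\langle f\circ h_t,f\rangle=\int e(t\omega)\,d\nu_f(\omega)$. The twisted Birkhoff
integral $S^f_R(y,\omega)=\int_0^Re(-\omega t)f(h_ty)\,dt$ satisfies
\begin{equation}\label{fejer}
\norm{S^f_R(\cdot,\omega)}_2^2=
\int\frac{\sin^2\pi R(\xi-\omega)}{\pi^2(\xi-\omega)^2}\,d\nu_f(\xi).
\end{equation}
The following reduction is standard (compare \cite[Section 4]{BS14}).

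\begin{lemma}\label{reduction}
Let $f$ be cylindrical, $\omega\in\R$, $0<r<1$ and
$N=\floor{\frac12\log_\alpha(1/r)}$. Then
\[
\nu_f([\omega-r,\omega+r])\lesssim\norm{f}_{\Lip}^2\,
\frac{\rho_N(\omega)^2+r}{\max\{1,\omega^2\}}.
\]
If $f$ has mean zero, then $\nu_f([-r,r])\lesssim\norm{f}_{\Lip}^2\,r^{2\kappa_0}$,
where $\kappa_0=\log_\alpha(1/\beta)$.
\end{lemma}
\begin{proof}
Let $\norm f_{\Lip}=1$ and $R=1/(2r)$. By \eqref{fejer},
$\nu_f([\omega-r,\omega+r])\le\frac{\pi^2}{4R^2}\norm{S^f_R(\cdot,\omega)}_2^2$.
By the prefix-suffix decomposition, an orbit segment of length $R$ consists of at most
two partial tiles and of supertiles $\zeta^n(b)$ with $\alpha^n\lesssim R$, with
$O(1)$ supertiles for each $n$.

Put $\hat\psi(\omega)_a=\int_0^{p_a}e(-\omega t)\psi_a(t)\,dt$. This integral, and the
integral over a partial tile, are $O(1/\max\{1,\abs\omega\})$ by integration by
parts. Up to a phase, the twisted integral over $\zeta^n(b)$ equals
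$\alpha^n(\M_n(\omega)\hat\psi(\omega))_b$. The first bound now follows from
\[
\sum_{\alpha^n\lesssim R}\alpha^n\rho_n(\omega)\lesssim\alpha^N+R\rho_N(\omega)
\lesssim R\,(r^{1/2}+\rho_N(\omega)).
\]
If $f$ has mean zero, then $\ell\hat\psi(0)=0$. By \eqref{PF} the integral of $f$ over
$\zeta^n(b)$ is $O((\alpha\beta)^n)$, and so $\abs{S^f_R(y,0)}\lesssim R^{1-\kappa_0}$.
\end{proof}

\subsection{Rauzy sets}
The following graph-directed sets are geometric realizations of $\zeta$ of the kind
studied by Holton and Zamboni \cite{HZ}.

\begin{definition}
The \emph{Rauzy sets} $(W_a)_{a\in\A}$ are the unique nonempty compact subsets of $\R$
which satisfy, for $k=1$ and hence for all $k\ge1$,
\begin{equation}\label{rauzy}
W_a=\bigcup_{b\in\A}\ \bigcup_{x\in D^k_{ba}}\bigl(\sigma_0(x)+\alpha^{-k}W_b\bigr).
\end{equation}
\end{definition}

\begin{definition}
We say that $\zeta$ \emph{comes from a self-similar interval exchange} if there are a
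minimal exchange $F$ of intervals $(I_b)_{b\in\A}$ partitioning $I=[0,1)$ and a number
$\theta>1$ with two properties. The first return map of $F$ to $\theta^{-1}I$ is
$y\mapsto\theta^{-1}F(\theta y)$, and each point of $\theta^{-1}I_b$ has itinerary
$\zeta(b)$ before its first return.
\end{definition}

Let $G(s)$ be the row vector with entries $G(s)_a=\int_{W_a}e(sy)\,dy$.

\begin{prop}\label{proprauzy}
Suppose that the Rauzy sets have positive Lebesgue measure. Then the sets on the right
of \eqref{rauzy} overlap in null sets, $G(0)=c_0\ell$ for some $c_0>0$, and there is
$\kappa\in(0,1]$ such that $\abs{G(s)_a}\lesssim\abs{s}^{-\kappa}$ for all $a$ and
$s\ne0$. If $\zeta$ comes from a self-similar interval exchange, then the $W_a$ are
nondegenerate intervals, and one may take $\kappa=1$.
\end{prop}

The proof is in the Appendix.

\section{Outline of the proof}\label{outline}

By Lemma \ref{reduction}, we have to bound $\rho_N(t)$. Lemma \ref{product} does this
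unless $\Delta(\alpha^nt)$ is small for most $n<N$. On an interval of consecutive such
times, $\alpha^nt$ follows $\alpha^n\eta$ for a single $\eta\in\Gamma^*$. If the
interval has length $g$ and $H(\eta)$ is of order $g^{-1/2}$ or less, Lemma
\ref{product} gains only a constant factor from it, however large $g$ is.

Much more is gained when the interval ends, that is, when $\alpha^n\abs{t-\eta}$ passes
through $1$. During the $O(\log g)$ steps around that time, the cocycle at $t$ is
comparable with the cocycle at the small frequency $t-\eta$, with an error
$O(H(\eta)\log g)$. At a small frequency, the cocycle essentially computes the twisted
integral of a constant function, and this integral cancels almost completely. So the
end of the interval contributes a factor $g^{-1/2+o(1)}$.

It follows that, if $\rho_N(t)$ is not small, an interval which begins early must last
for a time comparable to $N$. This is Proposition \ref{key}. Inequality
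\eqref{normineq} forbids such an interval to begin before a time of order $\log N$,
and Theorem \ref{thm1} follows. When the Rauzy sets have positive measure, the
\emph{beginning} of the interval contributes a small factor too, governed by the decay
of $G$. This gives Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{mainproof}

\subsection{Preliminary results}
We will compare $\M_k$ with its conjugate version
\[
\widetilde\M_k(s)_{ba}=\alpha^{-k}\sum_{x\in D^k_{ba}}e(s\,\sigma_0(x)),\qquad
\widetilde\rho_k(s)=\norm{\widetilde\M_k(s)}\le1.
\]
By \eqref{positions},
$\widetilde\M_{k+l}(s)=\widetilde\M_l(\alpha^{-k}s)\widetilde\M_k(s)$.

\begin{lemma}\label{compare}
For $\eta\in\Gamma^*$, $u\in\R$ and $k\ge1$,
\begin{align}
\rho_k(\eta+u)&=\rho_k(u)+O\bigl(\abs{\sigma_0(\eta)}+kH(\eta)\bigr),\label{comp1}\\
\rho_k(\eta+u)&=\widetilde\rho_k(\sigma_0(\eta))+O\bigl(\alpha^k\abs u+kH(\eta)\bigr).
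\label{comp2}
\end{align}
\end{lemma}
\begin{proof}
Fix $a,b$ with $D^k_{ba}\neq\emptyset$, and let $x_*=\min D^k_{ba}$. For
$x\in D^k_{ba}$, the difference $y=x-x_*$ is zero or the length of a return word. Hence
$\Tr(\eta y)\in\Z$, and by \eqref{sizes},
\[
e(-(\eta+u)y)=e(-uy)\,e\bigl(\sigma_0(\eta)\sigma_0(y)\bigr)+O(kH(\eta)).
\]
Again by \eqref{sizes}, $e(\sigma_0(\eta)\sigma_0(y))=1+O(\abs{\sigma_0(\eta)})$ and
$e(-uy)=1+O(\alpha^k\abs u)$. Now sum over the $O(\alpha^k)$ points $x$. Replacing $x$
by $x-x_*$ multiplies the $(b,a)$ entry of each of the three matrices by a number of
modulus one, and this does not affect their norms.
\end{proof}

The next lemma describes the end of an interval of times spent near $\Lambda$.

\begin{lemma}\label{exit}
For $u\ne0$ and $0\le j\le k$,
\[
\rho_k(u)\lesssim(\alpha^k\abs u)^{-1}+\alpha^j\abs u+\beta^j.
\]
\end{lemma}
\begin{proof}
Let $\Psi(t)$ be the column vector with entries
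$\Psi(t)_b=\int_0^{p_b}e(-t\tau)\,d\tau$. Cutting $[0,\alpha^lp_b]$ into the tiles of
$\zeta^l(b)$ gives
\[
\M_l(t)\Psi(t)=\Psi(\alpha^lt).
\]
This is the invariant section of \cite{RS,Sol25}. We also have
$\Psi(t)=\vec p+O(\abs t)$ and $\abs{\Psi(t)_b}\le1/(\pi\abs t)$. By \eqref{sizes} and
\eqref{PF},
\[
\M_j(u)=Q^j+O(\alpha^j\abs u)=\Psi(\alpha^ju)\,\ell+O(\alpha^j\abs u+\beta^j).
\]
Multiplying on the left by $\M_{k-j}(\alpha^ju)$, whose norm is at most $1$, we obtain
\[
\M_k(u)=\Psi(\alpha^ku)\,\ell+O(\alpha^j\abs u+\beta^j).\qedhere
\]
\end{proof}

The corresponding estimate for the beginning of an interval needs the hypothesis of
Theorem \ref{thm2}.

\begin{lemma}\label{entry}
Suppose that the Rauzy sets have positive measure, and let $\kappa$ be as in
Proposition \ref{proprauzy}. For $s\ne0$ and $k\ge1$,
\[
\widetilde\rho_{2k}(s)\lesssim\abs s^{-\kappa}+\alpha^{-k}\abs s+\beta^k.
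\]
\end{lemma}
\begin{proof}
Put $s'=\alpha^{-k}s$. The union in \eqref{rauzy} is disjoint up to null sets, so
$G(s)=G(s')\widetilde\M_k(s)$. Moreover $G(s')=c_0\ell+O(\abs{s'})$. By \eqref{sizes}
and \eqref{PF},
\[
\widetilde\M_k(s')=Q^k+O(\abs{s'})=c_0^{-1}\vec p\,G(s')+O(\abs{s'}+\beta^k).
\]
Multiplying on the right by $\widetilde\M_k(s)$ gives
$\widetilde\M_{2k}(s)=c_0^{-1}\vec p\,G(s)+O(\abs{s'}+\beta^k)$.
\end{proof}

We come to the main step. It holds for every Salem substitution.

\begin{prop}\label{key}
Let $0<\gamma<1$. There is $T_0=T_0(\zeta,\gamma)$ with the following property. If
$t\in\R$ and the integers $T,N$ satisfy $T_0\le T\le N/4$ and
\[
\rho_N(t)\ge T^{-\gamma/2},
\]
then there exists $\eta\in\Gamma^*$ such that
\[
\abs{t-\eta}\le\alpha^{-N/2},\qquad\abs{\sigma_0(\eta)}\le\alpha^T,\qquad
H(\eta)^2\lesssim\frac{\log T}{N}.
\]
\end{prop}
\begin{proof}
Fix $\epsilon_0\in(0,1)$ such that all nonzero vectors of $\Lambda$ have norm greater
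than $(1+\alpha)\epsilon_0$. By Lemma \ref{product},
\begin{equation}\label{energy}
\sum_{n=0}^{N-1}\Delta(\alpha^nt)^2\lesssim\log T.
\end{equation}
So only $O(\log T)$ indices $n<N$ satisfy $\Delta(\alpha^nt)>\epsilon_0$. For large
$T$, there are therefore integers $0\le n_1<n_2\le T$ with $n_2-n_1\gtrsim T/\log T$
such that $\Delta(\alpha^nt)\le\epsilon_0$ for $n_1\le n\le n_2$.

For these $n$, let $\eta_n\in\Gamma^*$ realize the minimum defining
$\Delta(\alpha^nt)$. If $n<n_2$, the lattice vector corresponding to
$\eta_{n+1}-\alpha\eta_n$ has norm at most $(1+\alpha)\epsilon_0$, so it is zero. Thus
$\eta_n=\alpha^n\eta$ for a single $\eta\in\Gamma^*$. Writing $\delta=t-\eta$, we have
\begin{equation}\label{stay}
\Delta(\alpha^nt)=\max\{\alpha^n\abs\delta,\ \alpha^{-n}\abs{\sigma_0(\eta)},\ H(\eta)\}
\end{equation}
for $n_1\le n\le n_2$. By the choice of $\epsilon_0$, the same equality holds for every
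$n$ at which its right side is at most $\epsilon_0$. From \eqref{energy} and
\eqref{stay} we get
\begin{equation}\label{first}
\abs{\sigma_0(\eta)}\le\alpha^{n_1}\le\alpha^T,\qquad\alpha^{n_2}\abs\delta\le1,\qquad
H(\eta)\lesssim T^{-1/2}\log T.
\end{equation}

Suppose that $\abs\delta>\alpha^{-N/2}$, and let $n_*$ be the largest integer with
$\alpha^{n_*}\abs\delta\le1$. Then $n_2\le n_*<N/2$. Let $j$ be the least integer with
$\beta^j\le1/T$, so that $j\asymp\log T$ and $\alpha^{-j}\le1/T$. Put $n=n_*-2j$ and
$u=\alpha^n\delta$. For large $T$ we have $3j\le n_2-n_1\le N/4$, and hence
\[
n\ge n_1+j,\qquad n+3j\le N,\qquad\alpha^{-2j-1}<\abs u\le\alpha^{-2j}.
\]
Lemma \ref{exit}, with $k=3j$, gives $\rho_{3j}(u)\lesssim1/T$. By \eqref{first},
$\abs{\sigma_0(\alpha^n\eta)}\le\alpha^{-j}\le1/T$. Now \eqref{sub} and \eqref{comp1},
applied to $\alpha^n\eta\in\Gamma^*$, yield
\[
\rho_N(t)\le\rho_{3j}(\alpha^n\eta+u)\lesssim\frac1T+jH(\eta)\lesssim T^{-1/2}(\log T)^2.
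\]
Since $\gamma<1$, this contradicts the hypothesis if $T_0$ is large enough.

We conclude that $\abs\delta\le\alpha^{-N/2}$. The right side of \eqref{stay} is then
at most $\epsilon_0$ whenever $n_1\le n\le N/2-\log_\alpha(1/\epsilon_0)$. For large
$T_0$ there are at least $N/5$ such integers $n$, and $\Delta(\alpha^nt)\ge H(\eta)$
for each of them. The bound on $H(\eta)$ follows from \eqref{energy}.
\end{proof}

\begin{prop}\label{decay}
Let $\abs t\ge1$ and $N\ge2$.
\begin{enumerate}
\item[(i)] For $0<\gamma<1$ we have $\rho_N(t)\lesssim\abs t\,(\log N)^{-\gamma/2}$.
\item[(ii)] If the Rauzy sets have positive measure and $0<\gamma<\min\{1,2\kappa\}$,
then $\rho_N(t)\lesssim\abs t\,N^{-\gamma/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\rho_N\le1$, we may assume that $N$ is large. Any $\eta$ provided by
Proposition \ref{key} is nonzero and satisfies $\abs\eta\le2\abs t$. Hence, by
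\eqref{normineq},
\begin{equation}\label{sigmalarge}
1\lesssim\abs t\,\abs{\sigma_0(\eta)}\Bigl(\frac{\log N}{N}\Bigr)^m
\le\abs t\,\abs{\sigma_0(\eta)}\,\frac{\log N}{N}.
\end{equation}

(i) We may also assume that $\abs t\le\log N$. Take $T=\floor{\frac12\log_\alpha N}$.
If $\rho_N(t)\ge T^{-\gamma/2}$, then Proposition \ref{key} gives an $\eta$ with
$\abs{\sigma_0(\eta)}\le N^{1/2}$. This contradicts \eqref{sigmalarge} for large $N$.

(ii) Take $T=\floor{N/4}$. We may assume that $\rho_N(t)\ge T^{-\gamma/2}$, and we let
$\eta$ be given by Proposition \ref{key}. Let $n\ge0$ be the least integer for which
$s=\sigma_0(\alpha^n\eta)$ satisfies $\abs s\le N$. Then $n\le T$ and
\[
\abs s\gtrsim\frac{N}{\abs t\log N}.
\]
Indeed, this is \eqref{sigmalarge} if $n=0$, and $\abs s>N/\alpha$ if $n>0$.

Let $k$ be the least integer with $\beta^k\le N^{-2}$. Then $k\asymp\log N$,
$\alpha^{-k}\le N^{-2}$, and $n+2k\le N/3$ for large $N$. The number
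$u=\alpha^n(t-\eta)$ satisfies $\alpha^{2k}\abs u\le\alpha^{-N/6}$. By \eqref{sub},
\eqref{comp2} and Lemma \ref{entry},
\[
\rho_N(t)\le\rho_{2k}(\alpha^n\eta+u)\lesssim
\Bigl(\frac{\abs t\log N}{N}\Bigr)^{\kappa}+\frac1N+\frac{(\log N)^{3/2}}{N^{1/2}}
\lesssim\abs t\,N^{-\gamma/2}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Since $\nu_f(\R)\le\norm f_{\Lip}^2$, we may assume that $r$ is small. Let
$N=\floor{\frac12\log_\alpha(1/r)}$ and $N'=\floor{N/2}$. We use part (i) of
Proposition \ref{decay} for Theorem \ref{thm1}, and part (ii) for Theorem \ref{thm2}.

If $\abs\omega\ge1$, the result follows from this proposition and Lemma
\ref{reduction}, as the factors of $\abs\omega$ cancel.

If $\alpha^{-N'}\le\abs\omega<1$, choose $n\le N'$ with
$1\le\alpha^n\abs\omega<\alpha$. By \eqref{sub},
$\rho_N(\omega)\le\rho_{N'}(\alpha^n\omega)$, and we conclude in the same way.

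If $\abs\omega<\alpha^{-N'}$, then $[\omega-r,\omega+r]\subset[-r',r']$ with
$r'\asymp r^{1/4}$. The last assertion of Lemma \ref{reduction} then gives a bound by
a power of $r$.

For interval exchanges, Proposition \ref{proprauzy} allows us to take $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We recall the usual argument (see \cite{Knill}). By the spectral theorem,
$\langle f\circ h_t,g\rangle=\int e(t\omega)\phi(\omega)\,d\nu_f(\omega)$ for some
$\phi$ with $\int\abs\phi^2d\nu_f\le\norm g_2^2$. Majorize the indicator function of
$[0,R]$ by $e^{\pi-\pi t^2/R^2}$. The average to be estimated is then at most
\[
e^\pi\iint\abs{\phi(\omega)\phi(\omega')}\,e^{-\pi R^2(\omega-\omega')^2}
d\nu_f(\omega)\,d\nu_f(\omega')
\lesssim\norm g_2^2\,\sup_\omega\nu_f\bigl([\omega-\tfrac1R,\omega+\tfrac1R]\bigr).
\]

(ii) We use the classical description of such maps (see \cite{Veech}). After replacing
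$\Phi$ by a power, with dilatation $\alpha$, the surface is a union of rectangles whose
bases are the intervals of a self-similar interval exchange, and whose heights form a
Perron-Frobenius vector of the associated primitive substitution. Up to a constant
change of speed, the vertical flow is isomorphic to $(\X,h_t,\mu)$, and
$\Phi\circ h_t=h_{\alpha t}\circ\Phi$.

Let $f$ have mean zero and Lipschitz norm $1$ on the surface, and put
$f_j=f\circ\Phi^j$. Then $\nu_f(J)=\nu_{f_j}(\alpha^jJ)$ for each interval $J$. Let
$g_j$ be obtained by averaging $f_j$ over the horizontal segments of the rectangles. It
is cylindrical and has mean zero, with $\norm{g_j}_{\Lip}\lesssim\alpha^j$ and
$\norm{f_j-g_j}_2\lesssim\alpha^{-j}$. If $\alpha^jr\le r^{1/2}$ and $r$ is small,
Theorem \ref{thm2} with exponent $2\gamma<1$ gives
\[
\nu_f([\omega-r,\omega+r])\lesssim\alpha^{2j}(\log(1/r))^{-2\gamma}+\alpha^{-2j}.
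\]
Choose $j$ with $\alpha^{2j}\asymp(\log(1/r))^{\gamma}$. The rate of weak mixing
follows as in (i).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{algebraic}

\subsection{Upper bounds}

\begin{proof}[Proof of part \textup{(i)}]
By Lemma \ref{reduction}, it suffices to show that
$\liminf_N N^{-1}\log(1/\rho_N(\omega))$ is at least a constant multiple of each of
the first two exponents in the statement.

For the first one we follow \cite{MM} and use equidistribution. Let $\xi=\omega x_1$.
Since $\alpha$ is a unit, the sequence $\Tr(\xi\alpha^n)$ is periodic modulo $1$. Also
\[
\xi\alpha^n=\Tr(\xi\alpha^n)-2\operatorname{Re}\sum_{j=1}^m\sigma_j(\xi)e(n\theta_j)+o(1).
\]
Weyl's theorem, applied in each residue class modulo the period, gives
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n<N}e(\xi\alpha^n)\Bigr|\le
\prod_{j=1}^m\bigl|J_0(4\pi\abs{\sigma_j(\xi)})\bigr|,
\]
where $J_0(x)=\int_0^1e^{ix\cos2\pi t}\,dt$ is the Bessel function. We have
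$1-\abs{J_0(x)}\gtrsim\min\{1,x^2\}$ and $H(\xi)\asymp H(\omega)$. Since
$2\pi^2\norm{y}_{\R/\Z}^2\ge1-\cos2\pi y$, it follows that
\[
\liminf_{N\to\infty}\frac1N\sum_{n<N}\norm{\xi\alpha^n}^2_{\R/\Z}
\gtrsim\min\{1,H(\omega)^2\}.
\]
Lemma \ref{product} now gives the first exponent.

Suppose next that $\omega\notin\Gamma^*$. By the first bound we may assume that
$H(\omega)\le1$. Let $T=\lceil C_1\log(16L)\rceil$, where $C_1$ is a large constant.
Let $t=\alpha^n\omega$, with $n$ so large that $\abs{\sigma_0(t)}\le1$. If
$\rho_{4T}(t)\ge T^{-1/4}$, Proposition \ref{key} with exponent $1/2$ gives
$\eta\in\Gamma^*$ such that $\xi'=t-\eta$ satisfies
\[
0<\abs{\xi'}\le\alpha^{-2T},\qquad\abs{\sigma_0(\xi')}\le2\alpha^T,\qquad H(\xi')\lesssim1.
\]
As $LL_0\xi'$ is an algebraic integer, \eqref{normineq} gives
$L^{-d}\lesssim\alpha^{-T}$. This is false if $C_1$ is large enough. Hence
$\rho_{4T}(\alpha^n\omega)\le T^{-1/4}$ for all large $n$, and by \eqref{sub},
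\[
\liminf_{N\to\infty}\frac1N\log\frac1{\rho_N(\omega)}\ge\frac{\log T}{16T}
\gtrsim\frac{\log\log(16L)}{\log(16L)}.
\]

For the last assertion, note that this function of $L$ is decreasing for $L\ge1$. If
instead $\omega\in\Gamma^*$, then \eqref{normineq} gives
$H(\omega)^2\gtrsim(BC)^{-1/m}$, and $1/m=2/(d-2)$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
By part (i) we may assume that $\omega\notin K$. Let $d'=[K(\omega):\Q]$ and
$k=4d'+4$. Suppose that $\rho_{kn}(\alpha^n\omega)\ge n^{-1/4}$ for some large $n$, and
let $\eta$ be given by Proposition \ref{key} with $T=n$ and $N=kn$.

The number $\xi=\omega-\alpha^{-n}\eta$ is nonzero and $\abs\xi\le\alpha^{-kn/2}$. Its
denominator is bounded and all its conjugates are $O(\alpha^{2n})$, with constants
depending on $\omega$. Taking the norm gives $\abs\xi\ge c'(\omega)\alpha^{-2d'n}$,
which is impossible for large $n$. Thus $\rho_{kn}(\alpha^n\omega)\le n^{-1/4}$ for all
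large $n$.

Use this with $n=(k+1)^i$ for successive $i$. By \eqref{sub}, we get
$\rho_N(\omega)\le\exp(-c''(\omega)(\log N)^2)$ for large $N$, and Lemma
\ref{reduction} concludes the proof.
\end{proof}

\subsection{Optimality}
As in \cite{BMS}, we bound from below a product of small perturbations of $Q$. To get
the correct order, we use that the perturbations are purely imaginary to first order.

\begin{proof}[Proof of part \textup{(ii)}]
Let $\Gamma_1=\sum_b\Z p_b$. Its dual $\Gamma_1^*$ is contained in $\Gamma^*$ and is
invariant under $\alpha$. Fix a small $\epsilon_1\in(0,1)$, depending only on $\zeta$.
By Minkowski's convex body theorem, there is $0\ne\omega\in\Gamma_1^*$ with
\[
\abs\omega\le B,\qquad\abs{\sigma_0(\omega)}\le\epsilon_1,\qquad
H:=H(\omega)\lesssim B^{-1/(2m)}.
\]
For large $B$ we have $H\le\epsilon_1$, and $\abs\omega\ge1$ by \eqref{normineq}. Also
$\omega p_a\notin\Z$, because $0<\abs{\sigma_1(\omega p_a)}<1$. Hence
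$\Psi(\omega)_a\ne0$.

Put $\delta_n=H+\epsilon_1\alpha^{-n}$. Each $x\in D^1_{bb'}$ lies in $\Gamma_1$, so
$\Tr(\alpha^n\omega x)\in\Z$ and $\norm{\alpha^n\omega x}_{\R/\Z}\lesssim\delta_n$.
Therefore
\[
\M_1(\alpha^n\omega)=Q+E_n,\qquad E_n=O(\delta_n),\qquad
\operatorname{Re}E_n=O(\delta_n^2).
\]
Choose a norm $\abs\cdot_*$ on $\ker\ell\subset\C^{\A}$ in which $Q$ contracts by a
factor $\beta_1<1$. Write the column $a$ of $\M_n(\omega)$ as $\tau_n(\vec p+y_n)$,
with $y_n\in\ker\ell$. Here $\tau_0=\ell_a>0$. As long as $\tau_n\ne0$ and
$\abs{y_n}_*\le\abs{y_0}_*+1$, we have
\[
\frac{\tau_{n+1}}{\tau_n}=1+\ell E_n\vec p+\ell E_ny_n=1+O(\delta_n),\qquad
\abs{y_{n+1}}_*\le\beta_1\abs{y_n}_*+O(\delta_n).
\]
If $\epsilon_1$ is small, both conditions persist for all $n$ by induction, and
$\limsup_n\abs{y_n}_*\lesssim H$. Taking real parts, we find for large $n$ that
\[
\abs{\tau_{n+1}/\tau_n}\ge1-O(\delta_n^2+\delta_n\abs{y_n}_*)\ge e^{-C_2H^2},
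\]
where $C_2=C_2(\zeta)$.

Let $f$ be the indicator function of the tiles of type $a$. Since
$\tau_n=\sum_b\ell_b\M_n(\omega)_{ba}$, for each $n$ there is a letter $b$ such that
the twisted integral of $f$ over $\zeta^n(b)$ has modulus
\[
Z=\alpha^n\abs{\M_n(\omega)_{ba}}\,\abs{\Psi(\omega)_a}\ge c(\omega)\,\alpha^ne^{-C_2H^2n}.
\]
Let $R=\alpha^np_b\ge Z$. If the point $y$ lies at most $Z/4$ after the beginning of
such a supertile, then $\abs{S^f_R(y,\omega)}\ge Z/2$. Along the orbit of
$(\zeta^n(x),0)$, where $x\in\X_\zeta$, these supertiles have density
$\ell_b\alpha^{-n}$. The function $S^f_R(\cdot,\omega)$ is continuous, so unique
ergodicity gives
\[
\norm{S^f_R(\cdot,\omega)}_2^2\gtrsim\alpha^{-n}Z^3\ge c(\omega)^3\alpha^{2n}e^{-3C_2H^2n}.
\]

If \eqref{holder} holds with some $0<\gamma\le1$, a dyadic decomposition of
\eqref{fejer} bounds the left side by a constant times $R^{2-\gamma}$. Letting
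$n\to\infty$, we obtain $\gamma\le3C_2H^2/\log\alpha\le c_3B^{-1/m}$. For large $B$
this bound is less than $1$, so exponents $\gamma>1$ are excluded as well.
\end{proof}

\section{The log-H\"older question in general}\label{gap}

Proposition \ref{key} locates the possible obstruction to a log-H\"older bound when
the Rauzy sets are null. Fix $0<\epsilon<1$, let $r$ be small, and take
$N=\floor{\frac12\log_\alpha(1/r)}$ and $T=\floor{N^\epsilon}$. Then Lemma
\ref{reduction} gives a bound of order $(\log(1/r))^{-\epsilon\gamma}$ at $\omega$,
unless $\omega$ lies within $\alpha^{-N/2}$ of some $\eta\in\Gamma^*$ with
\[
\log_\alpha\abs{\sigma_0(\eta)}\le N^\epsilon,\qquad H(\eta)^2\lesssim\frac{\log N}{N}.
\]
We have not been able to prove a log-H\"older bound near these points.

The following explanation is only heuristic. Consider
$\eta=\eta_0\sum_{i=1}^k\pm\alpha^{-n_i}$, where $k$ is fixed, $n_i\le n$, and
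$\eta_0\in\Gamma^*$ has $H(\eta_0)$ of order $n^{-1/2}$. Each of the gaps between the
$n_i$ should contribute only a power of $n$ to $\rho_N(\eta)$. If the sums
$\sum_i\pm e(-n_i\theta_j)$ were all as small as $\exp(-\sqrt n)$, there would be no
further decay for about $\exp(2\sqrt n)$ steps. A power of $\log\log(1/r)$ would then
be the true size of the spectral measure near $\eta$. The general lower bounds we know
for such sums come from the subspace theorem \cite{Evertse} and have the form
$e^{-o(n)}$, which does not exclude this. Improving Theorem \ref{thm1} beyond a power
of $\log\log(1/r)$ for all Salem substitutions therefore seems to require a new
Diophantine estimate.

\section{Appendix}

Here we prove Proposition \ref{proprauzy}. The arguments are of a kind familiar from
the theory of self-affine tiles (see for example \cite{SW}). We write $\abs W$ for the
Lebesgue measure of a set $W$, and call the sets on the right of \eqref{rauzy} the
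\emph{pieces of level $k$} of $W_a$.

\emph{Disjointness.} By \eqref{rauzy}, the row vector $w=(\abs{W_a})_a$ satisfies
$w\le wQ^k$ entrywise. Both sides have the same product with the positive vector
$\vec p$, so equality holds. Thus the pieces of level $k$ of $W_a$ overlap in null
sets, and $G(0)=w=c_0\ell$ with $c_0>0$.

\emph{Interior points.} Let $y$ be a density point of $W_a$. The set
$\alpha^k(W_a-y)$ is a union of translates of the sets $W_b$ with null overlaps. The
number of these translates which meet $[-1,1]$ is bounded, by comparing measures, and
they cover a subset of $[-1,1]$ whose measure tends to $2$. Pass to a subsequence along
which their number and types are constant and the translation vectors converge.

Every neighborhood of the union of the limit sets has full measure in $[-1,1]$. This
union is compact, so it contains $[-1,1]$. By Baire's theorem some $W_b$ has an
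interior point. By \eqref{rauzy} and primitivity, all of them do.

\emph{Fourier decay.} We can now fix $k$ and $h_0>0$ such that each $W_a$ has a piece
of level $k$ at distance greater than $h_0$ from $\R\setminus W_a$. Let $\vartheta>0$
be a lower bound for the proportion of $\abs{W_a}$ occupied by this piece. Put
\[
U_a(h)=\{y\in W_a:\operatorname{dist}(y,\R\setminus W_a)\le h\},\qquad
\varphi(h)=\max_a\frac{\abs{U_a(h)}}{\abs{W_a}}.
\]
If $h\le h_0$, a point of $U_a(h)$ lies in one of the other pieces, within distance $h$
of the complement of that piece. Hence $\varphi(h)\le(1-\vartheta)\varphi(\alpha^kh)$.
Iterating, we find $\kappa\in(0,1]$ such that $\varphi(h)\lesssim h^\kappa$. Finally,
with $h=1/(2s)$,
\[
2\abs{G(s)_a}\le\abs{W_a\,\triangle\,(W_a+h)}\le2\bigl|U_a(\abs h)\bigr|
\lesssim\abs s^{-\kappa}.
\]

\emph{Interval exchanges.} Suppose that $\zeta$ comes from a self-similar interval
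exchange $F$, with $F(y)=y+z_b$ on $I_b$. By minimality, the towers over the intervals
$\theta^{-1}I_b$ partition $I$. Therefore
\begin{equation}\label{towers}
I_a=\bigsqcup_{b\in\A}\ \bigsqcup_{i:\,\zeta(b)_i=a}
\bigl(z_{\zeta(b)_1}+\dots+z_{\zeta(b)_{i-1}}+\theta^{-1}I_b\bigr).
\end{equation}
Comparing lengths shows that $\theta$ is an eigenvalue of $M_\zeta$ with a positive
eigenvector, so $\theta=\alpha$.

The formula for the first return map gives $\sum_iz_{\zeta(b)_i}=\alpha^{-1}z_b$. Thus
$(z_b)_b$ is an eigenvector of $M_\zeta^{\mathsf T}$ for the eigenvalue $\alpha^{-1}$.
This eigenvalue is simple, being a Galois conjugate of the simple eigenvalue $\alpha$.
Hence $\sigma_0(p_b)=\chi z_b$ for all $b$ and some real $\chi\ne0$.

By \eqref{towers}, the intervals $\chi\overline{I_a}$ satisfy \eqref{rauzy}, so they
are the Rauzy sets. The Fourier transform of the indicator function of an interval is
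$O(1/\abs s)$, and this completes the proof. \qed

\begin{thebibliography}{BMS24}

\bibitem[BMS24]{BMS}
A.~I. Bufetov, J.~Marshall-Maldonado and B.~Solomyak, \emph{Local spectral estimates
and quantitative weak mixing for substitution $\Z$-actions}, arXiv:2403.12657.

\bibitem[BS14]{BS14}
A.~I. Bufetov and B.~Solomyak, \emph{On the modulus of continuity for spectral measures
in substitution dynamics}, Adv. Math. \textbf{260} (2014), 84--129.

\bibitem[BS20]{BS20}
A.~I. Bufetov and B.~Solomyak, \emph{A spectral cocycle for substitution systems and
translation flows}, J. Anal. Math. \textbf{141} (2020), 165--205.

\bibitem[Bug12]{Bug}
Y.~Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge
Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem[Eve84]{Evertse}
J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math.
\textbf{53} (1984), 225--244.

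\bibitem[HZ98]{HZ}
C.~Holton and L.~Q. Zamboni, \emph{Geometric realizations of substitutions}, Bull. Soc.
Math. France \textbf{126} (1998), 149--179.

\bibitem[Kni98]{Knill}
O.~Knill, \emph{Singular continuous spectrum and quantitative rates of weak mixing},
Discrete Contin. Dynam. Systems \textbf{4} (1998), 33--42.

\bibitem[MM20]{MM}
J.~Marshall-Maldonado, \emph{Modulus of continuity for spectral measures of suspension
flows over Salem type substitutions}, arXiv:2009.13607.

\bibitem[MS26]{MS}
J.~Marshall-Maldonado and B.~Solomyak, \emph{Quantitative weak mixing for typical Salem
substitution suspension flows}, arXiv:2601.15035.

\bibitem[Que10]{Que}
M.~Queff\'elec, \emph{Substitution dynamical systems: spectral analysis}, second ed.,
Lecture Notes in Mathematics 1294, Springer, 2010.

\bibitem[RS25]{RS}
H.~Rajabzadeh and P.~Safaee, \emph{Twisted cocycle for interval exchange
transformations: invariant structures and Lyapunov spectrum}, arXiv:2501.16824.

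\bibitem[Sol97]{Sol97}
B.~Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems
\textbf{17} (1997), 695--738.

\bibitem[Sol25]{Sol25}
B.~Solomyak, \emph{On the Lyapunov spectrum of the twisted cocycle for substitutions},
arXiv:2502.14308.

\bibitem[SW02]{SW}
V.~F. Sirvent and Y.~Wang, \emph{Self-affine tiling via substitution dynamical systems
and Rauzy fractals}, Pacific J. Math. \textbf{206} (2002), 465--485.

\bibitem[Vee82]{Veech}
W.~A. Veech, \emph{Gauss measures for transformations on the space of interval exchange
maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\end{thebibliography}

\end{document}
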